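# A Short Proof of the Null Distribution of the Factor-Adjusted Score Test for Multimodal Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Li proposed a factor-adjusted decorrelated score test for the significance of a whole data modality in a high-dimensional regression. Their main theorem states that the test statistic is asymptotically standard normal under the null hypothesis. We give a short, self-contained proof with the same sparsity conditions and tuning rates. The statistic depends on the estimated projection only through its residual, and a deterministic inequality controls this residual in mean square. The proof therefore needs no error bound for the projection coefficients, no uniform bound for the estimated factors, and no external restricted eigenvalue theorem. The original statement omits a condition on the regression error and the design. We supply it, and show by examples that the conclusion can fail if any of its three parts is deleted.

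**Keywords:** Dantzig selector; Decorrelated score; Factor analysis; High-dimensional inference; Multimodal data.

## 1 Introduction

When several types of measurements are taken on the same subjects, one wants to know whether a given type matters for the response once the others are accounted for. A single type, or modality, may contain more variables than there are subjects. Li and Li (2022) reduced the modality to a few principal components and applied the decorrelated score of Ning and Liu (2017) to them. Their Theorem 1 gives the null distribution of the resulting statistic.

Their proof compares each estimator with its population version. It imports mean square and uniform bounds for the estimated factors (Fan et al., 2013), a restricted eigenvalue theorem (Raskutti et al., 2011), and the theory of regularized $M$-estimators (Negahban et al., 2012). It argues that the population projection is feasible for a Dantzig program, and deduces an $L_1$ rate for the estimated projection. The score and the information matrix are then expanded separately. The extension to the Cox model by Zhang et al. (2025) also goes through uniform factor bounds and an $L_1$ rate for the projection. We know of no earlier proof that avoids these steps.

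Two places in this route need more work than they receive. The feasibility argument, in Lemma 7 of Li and Li, bounds $|\sum_i a_ib_i|$ by $\max_i|b_i|\,|\sum_i a_i|$, which is not valid for signed $a_i$. Also, their expansion of the score omits the inner product of the regression error with the factor estimation error.

In this article, we work with the residual of the Dantzig program instead of its coefficients. A Lasso solution is always feasible for that program, so we never have to ask whether the population projection is. Comparison with the Lasso gives a single mean square bound for the residual. This bound handles the information matrix by the Cauchy–Schwarz inequality, and the score by conditioning on the covariates. Beyond linear algebra, we use only Bernstein's inequality, nets of the sphere, and the Berry–Esseen theorem.

Each device has a precedent, and our contribution is to combine them.

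- The split of the score into a linear term and a Hölder remainder comes from Zhang and Zhang (2014) and Javanmard and Montanari (2014).
- Shah and Peters (2020) used conditioning so that only in-sample prediction errors need to be controlled; see also Shah and Bühlmann (2023).
- Feasibility of the Lasso solution, and the entrywise comparison of Gram matrices in our Lemma 3, appear in Bickel et al. (2009, Sections 2 and 3).
- Lemmas 2 and 3 start from the usual basic inequality for the Lasso (Bühlmann and van de Geer, 2011, Chapter 6).
- Bai and Ng (2020) simplified the theory of principal components through matrix norms, and Lemma 1 is a standard argument of that kind.

We use the following notation. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm. For a matrix or column vector $A$, $\|A\|_\infty$ is the largest absolute entry and $\|A\|_1$ is the largest absolute column sum. If $A$ has $n$ rows, $\|A\|_n^2=\operatorname{tr}(A'A)/n$. The positive constants $c$ and $C$, and those implicit in $\lesssim$ and $\asymp$, do not depend on $n$.

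Sections 2 and 3 give the model and the estimators. Section 4 states the theorem and examines its conditions, and Section 5 concludes. All proofs are in Section 6, where the proof of the theorem occupies Sections 6.1 and 6.3.

## 2 Factor regression model

We observe $n$ independent copies of $(y,x_1,\ldots,x_M)$, where
$$
x_l=\Lambda_lf_l+u_l\in\mathbb R^{p_l},\qquad y=\sum_{l=1}^Mx_l'\beta_l^*+\epsilon .
$$
The factor $f_l$ has fixed dimension $K_l$ and identity covariance matrix. The factors are uncorrelated with the idiosyncratic errors $u_1,\ldots,u_M$. The variance $\sigma^2=\operatorname{var}(\epsilon)>0$ is fixed.

Fix the modality $m$ to be tested, and write $f,u,\Lambda,K$ for $f_m,u_m,\Lambda_m,K_m$. Let $d=p_m$. Let $z\in\mathbb R^q$ collect the $q=p_{-m}\ge2$ variables of the other modalities, and let $\beta^*$ be their coefficient vector. Define
$$
W^*=\mathrm E(zz')^{-1}\mathrm E(zf'),\qquad r=f-W^{*\prime}z,\qquad J=\mathrm E(rr')=\mathrm E(rf').
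$$
Then $\mathrm E(zr')=0$, and $J/\sigma^2$ is the information matrix of Li and Li. The columns of $W^*$ are denoted by $w_k^*$.

Stack the $n$ copies of $y,x_m,z,f,u,r,\epsilon$ as the rows of $Y,X,Z,F,U,R,\boldsymbol\epsilon$. Under $H_0:\beta_m^*=0$,
$$
Y=Z\beta^*+\boldsymbol\epsilon,\qquad X=F\Lambda'+U,\qquad F=ZW^*+R .
$$

## 3 Estimation

The estimators are those of Li and Li. The columns of $\hat F/\sqrt n$ are orthonormal eigenvectors of $XX'$ for its $K$ largest eigenvalues, and
$$
(\hat\beta,\hat\gamma)\in\operatorname*{argmin}_{\beta,\gamma}\ \tfrac12\|Y-Z\beta-\hat F\gamma\|_n^2+\lambda_1\|\beta\|_1, \tag{1}
$$
$$
\hat W\in\operatorname*{argmin}_W\left\{\|W\|_1:\ \|Z'(\hat F-ZW)\|_\infty\le n\lambda_2\right\}. \tag{2}
$$
Solving (2) column by column gives one minimizer, but we allow any minimizer. Signs and ties in $\hat F$ and $\hat W$ may be resolved by any measurable rule based on the covariates.

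Let $\hat\sigma^2$ be an estimator of $\sigma^2$, and put
$$
\hat R=\hat F-Z\hat W,\qquad \hat J=\hat R'\hat F/n .
$$
The estimated score is $\hat R'(Y-Z\hat\beta)/(n\hat\sigma^2)$, and the estimated information is $\hat J/\hat\sigma^2$.

## 4 Null distribution of the test of a whole modality

In this notation, the statistic of Li and Li is
$$
T_n=\frac{\hat J^{-1/2}\hat R'(Y-Z\hat\beta)}{\hat\sigma\sqrt n}.
$$
The matrix $\hat J$ need not be symmetric. We take its principal inverse square root, which exists with probability tending to one. Symmetrizing $\hat J$ first would not affect the proof.

Let $s=1\vee|\operatorname{supp}(\beta^*)|$ and $s_w=\max_k|\operatorname{supp}(w_k^*)|$, and put
$$
a=\sqrt{(\log q)/n},\qquad \kappa=1\vee(n^{1/4}/\sqrt d),\qquad \eta=n^{-1/2}+d^{-1/2}.
$$

**Condition 1.** The variables $\alpha'f_l$ and $\alpha'u_l$ for unit vectors $\alpha$, the variables $z'w_k^*$, and $\epsilon$ are centered, with moment generating functions at most $\exp(Ct^2/2)$. The error $\epsilon$ is uncorrelated with every $f_l$ and $u_l$.

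**Condition 2.** The eigenvalues of $\Lambda_l'\Lambda_l/p_l$ lie in $[c,C]$ for every $l$.

**Condition 3.** $\|\Lambda_l\|_\infty\le C$ for every $l$.

**Condition 4.** $s_w\kappa\log q=o(\sqrt n)$ and $s(a+d^{-1/2})\kappa\sqrt{\log q}=o(1)$.

**Condition 5.** $\hat\sigma^2=\sigma^2+o_P(1)$.

**Condition 6.** $\lambda_{\min}(J)\ge c$.

**Condition 7.** (a) $\lambda_{\min}\{\mathrm E(zz')\}\ge c$; (b) $\mathrm E(\epsilon^2rr')=\sigma^2J+o(1)$; (c) $\mathrm E(\epsilon\mid f,u,z)=0$.

Conditions 1–6 are those of Li and Li, with the usual convention that the sparsity level $s$ is at least one. Their Condition 3 has further moment and covariance requirements on $u_l$, which we do not need.

Condition 7 is not in their list, and without it their statement is false; see Examples 1–3. Their proof asserts (a) in Lemmas 6 and 8. It does follow from their Condition 3 if $M=2$, or if the $u_l$ are mutually uncorrelated. Their central limit theorem for the oracle score uses (b). Part (c) handles the random rotation in $\hat F$, which their expansion leaves out. Both (b) and (c) hold when $\epsilon$ is independent of the factors and idiosyncratic errors.

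**Theorem 1.** *Suppose Conditions 1–7 hold. Let $\lambda_1\asymp a+d^{-1/2}$ and $\lambda_2\asymp a\kappa$, with sufficiently large constants. Then, under $H_0$,*
$$
T_n\xrightarrow{D}N(0,I_K).
$$

In particular, $T_n'T_n$ has a limiting $\chi^2_K$ distribution. The original proof also takes the tuning constants large, explicitly so in its Lemma 7. What we need is $\lambda_1\wedge\lambda_2\ge2\sqrt K\,C_0a$, with $C_0$ as in (6) below.

If the error is only uncorrelated with the covariates, the normal limit can fail. The $\chi^2$ limit survives when $u$ is uncorrelated with the other modalities. We record this as a complement, which is not used in proving Theorem 1.

**Proposition 1.** *In Theorem 1, replace Condition 7(c) by $\mathrm E(uz')=0$. Suppose that $q\to\infty$ and that (2) is solved column by column. Then $T_n'T_n\xrightarrow{D}\chi^2_K$.*

We next show that no part of Condition 7 can be deleted. Take three modalities with one factor each, and test the first. Let $p_1=n^2$, $p_2=p_3=n$, $\Lambda_1=(1,\ldots,1)'$ and $\Lambda_2=\Lambda_3=(0,1,\ldots,1)'$. Take $\hat\sigma=\sigma=1$. Unless stated otherwise, $y=\epsilon$, and all factors, all idiosyncratic coordinates and $\epsilon$ are independent standard normal variables. Let $\mu$ be the median of $|f|$. Each example satisfies the original Conditions 1–6 and two parts of Condition 7.

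**Example 1** (part (a) fails). Set $u_{31}=u_{21}+\xi/n$, where $\xi$ is a further independent standard normal variable. Let $y=n(x_{31}-x_{21})+\epsilon=\xi+\epsilon$. Then $T_n^2\xrightarrow{D}2\chi_1^2$.

**Example 2** (part (b) fails). Let $\epsilon=\sqrt2\,\zeta\,1\{|f|>\mu\}$, where $\zeta$ is an independent fair sign. Then $T_n^2\xrightarrow{D}\tau\chi_1^2$, where $\tau=2\mathrm E(f^21\{|f|>\mu\})>1$.

**Example 3** (part (c) fails). Let $\epsilon=\operatorname{sign}(|f|-\mu)$, and orient $\hat F$ so that its entries have a nonnegative sum. Then $T_n$ converges to a distribution with positive mean.

## 5 Discussion

The proof uses principal components only through two facts: $\hat F$ is a function of the covariates, and it is within $O_P(\eta)$ of a rotation of $F$ in the norm $\|\cdot\|_n$. Theorem 1 therefore holds for any factor estimator with these properties. It also permits correlation between $u$ and the other modalities, because $W^*$ is never required to be feasible for (2). We have not considered the results of Li and Li on local power or on linear combinations of coefficients.

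## 6 Supplementary Materials

### 6.1 Proof of Theorem 1

By passing to subsequences, we may assume that $q\to\infty$ or that $q$ is constant. We treat $q\to\infty$, and give the two changes for constant $q$ at the end.

We begin with the consequences of the conditions that will be used. Condition 4 says that
$$
s_w\lambda_2\sqrt{\log q}\to0,\qquad \sqrt n\,s\lambda_1\lambda_2\to0. \tag{3}
$$
Up to constants, the second quantity dominates each of $s\lambda_1$, $n^{1/4}/d$ and $n^{1/4}\lambda_2^2$. Writing $\sqrt{s_w}\lambda_2=(s_w\lambda_2)^{1/2}\lambda_2^{1/2}$, we get
$$
a+\eta\lesssim\lambda_1,\qquad s\lambda_1\to0,\qquad \eta^2+\sqrt{s_w}\,\lambda_2=o(n^{-1/16}). \tag{4}
$$
Since $z'w_k^*$ is the projection of a variable with unit variance, Condition 7(a) gives
$$
\|w_k^*\|\le c^{-1/2},\qquad \|W^*\|_1\le(s_w/c)^{1/2}. \tag{5}
$$

By Conditions 1 and 3, the coordinates of $\omega=(z',f',r',\epsilon)'$ are uniformly sub-Gaussian, so their pairwise products are uniformly sub-exponential. Bernstein's inequality (Vershynin, 2018, Section 2.8) says that the average of $n$ independent copies of such a product deviates from its mean by more than $t$ with probability at most $2\exp\{-cn(t\wedge t^2)\}$. As $a\to0$, a union bound gives a constant $C_0$ such that, with probability tending to one,
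$$
\Big\|\frac1n\sum_{i=1}^n\omega_i\omega_i'-\mathrm E(\omega\omega')\Big\|_\infty\le C_0a. \tag{6}
$$

Let $\mathcal G$ be the $\sigma$-field generated by $(f_i,u_i,z_i)_{i\le n}$. The proof has three steps.

*Step 1: the residual.* Lemma 1 gives a $\mathcal G$-measurable orthogonal matrix $H$ such that
$$
\hat F=FH+D=ZW^*H+RH+D,\qquad \|D\|_n=O_P(\eta).
$$
On the event (6), $\|Z'RH\|_\infty/n\le\sqrt KC_0a\le\lambda_2/2$. Also $\|W^*H\|_1\le\sqrt K\|W^*\|_1$. By Lemma 2, (4) and (5), the matrix $\Delta=\hat R-RH$ satisfies
$$
\|\Delta\|_n^2=O_P(\eta^2+\sqrt{s_w}\,\lambda_2)=o_P(n^{-1/16}). \tag{7}
$$

*Step 2: reduction to the oracle statistic.* By the Cauchy–Schwarz inequality, (6) and (7),
$$
\hat J=(RH+\Delta)'(FH+D)/n=H'JH+o_P(1).
$$
The symmetric matrices with eigenvalues in $[c,1]$ form a compact set that contains $H'JH$. The inverse square root is uniformly continuous near this set, so $\hat J^{-1/2}=H'J^{-1/2}H+o_P(1)$.

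Under $H_0$,
$$
\hat R'(Y-Z\hat\beta)=H'R'\boldsymbol\epsilon+\Delta'\boldsymbol\epsilon+\hat R'Z(\beta^*-\hat\beta).
$$
The first term is $O_P(\sqrt n)$, because $r\epsilon$ is centered with bounded variance. By the constraint in (2), each entry of the last term is at most $n\lambda_2\|\hat\beta-\beta^*\|_1$ in absolute value. This is $o_P(\sqrt n)$ by Lemma 3 and (3).

For the middle term, note that $\Delta$ is $\mathcal G$-measurable. Given $\mathcal G$, the $\epsilon_i$ are independent and centered, with variances $\sigma_i^2=\mathrm E(\epsilon_i^2\mid f_i,u_i,z_i)$. Moreover, $\mathrm E\max_i\sigma_i^2\le\mathrm E\max_i\epsilon_i^2=O(\log n)$. Hence, by (7),
$$
\mathrm E\left(\|\Delta'\boldsymbol\epsilon\|^2/n\mid\mathcal G\right)\le\|\Delta\|_n^2\max_i\sigma_i^2=o_P(1).
$$
The conditional Markov inequality gives $\Delta'\boldsymbol\epsilon=o_P(\sqrt n)$. With Condition 5, we obtain
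$$
T_n=H'T_n^*+o_P(1),\qquad T_n^*=\frac{J^{-1/2}R'\boldsymbol\epsilon}{\sigma\sqrt n}. \tag{8}
$$

*Step 3: the limit.* Fix a unit vector $t$ and put $b=J^{-1/2}Ht/\sigma$, which is bounded and $\mathcal G$-measurable. Given $\mathcal G$, the variable $t'H'T_n^*=n^{-1/2}\sum_i(b'r_i)\epsilon_i$ is a sum of independent centered terms. Its conditional variance is
$$
b'\Big(\frac1n\sum_i\sigma_i^2r_ir_i'\Big)b=b'\,\mathrm E(\epsilon^2rr')\,b+o_P(1)=1+o_P(1),
$$
by Chebyshev's inequality and Condition 7(b). The sum of the conditional third absolute moments is at most $Cn^{-3/2}\sum_i\|r_i\|^3\mathrm E(|\epsilon_i|^3\mid\mathcal G)$, which has expectation $O(n^{-1/2})$.

The Berry–Esseen theorem bounds the Kolmogorov distance of the standardized sum from $N(0,1)$ by a constant times this sum of third moments, divided by the variance to the power $3/2$. Thus $\Pr(t'H'T_n^*\le x\mid\mathcal G)\to\Phi(x)$ in probability for every $x$. Taking expectations, and applying the Cramér–Wold device and (8), proves the theorem when $q\to\infty$.

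If $q$ is constant, the left side of (6) is still $O_P(a)$. The fixed constant $C_0$ matters in only two places. In Step 1, move the projection of $RH$ on the column space of $Z$ from $RH$ into $D$ before applying Lemma 2. This projection has $\|\cdot\|_n$-norm $O_P(n^{-1/2})$ and the remainder is orthogonal to $Z$, so (7) follows as before. In Lemma 3, let $S$ contain all coordinates. $\square$

### 6.2 Proof of Proposition 1

By Condition 7(b) and Lyapunov's theorem, $T_n^*\xrightarrow{D}N(0,I_K)$, so it suffices to prove (8). Condition 7(c) entered the proof of (8) only through $\Delta'\boldsymbol\epsilon=o_P(\sqrt n)$, which we now obtain without it.

Let $L$ be the diagonal matrix of the $K$ largest eigenvalues of $XX'$. The proof of Lemma 1 gives $\|U\|=O_P(\eta\sqrt{nd})$, so $\|L^{-1}\|=O_P\{1/(nd)\}$ by Weyl's inequality and Condition 2. Put
$$
B=X'\hat FL^{-1}=\Lambda(F'\hat FL^{-1})+(U'\hat FL^{-1}),\qquad A=\Lambda'B,
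$$
so that $\hat F=XB=FA+UB$. The two matrices in parentheses have norms $O_P(1/d)$ and $O_P(\eta/\sqrt d)$. Hence $\|UB\|_n=O_P(\eta)$, and $F(A-H)=D-UB$ gives $A-H=o_P(1)$. Also, simultaneously for all $v\in\mathbb R^n$,
$$
\|B'U'v\|\le O_P(\eta)\,\psi(v),\qquad \psi(v)=d^{-1/2}(\|\Lambda'U'v\|+\|U'v\|).
$$

Let $v$ be $\boldsymbol\epsilon$ or a column $Z_j$ of $Z$. Each entry of $U'v$ and of $d^{-1/2}\Lambda'U'v$ is a sum of $n$ independent, centered, uniformly sub-exponential variables. Bernstein's and Minkowski's inequalities give $\{\mathrm E\psi(v)^k\}^{1/k}\le Ck\sqrt n$ for $k\ge2$. Taking $k=2$ and $k=2\vee\log q$, we get $\psi(\boldsymbol\epsilon)=O_P(\sqrt n)$ and $\max_j\psi(Z_j)=O_P(\sqrt n\log q)$. Condition 4 implies $\eta\sqrt{\log q}\to0$, so
$$
B'U'\boldsymbol\epsilon=o_P(\sqrt n),\qquad \|Z'UB\|_\infty/n=o_P(a).
$$

Since $\hat F-ZW^*A=RA+UB$, the matrix $W^*A$ is feasible for (2) with probability tending to one. Its columns have at most $Ks_w$ nonzero entries. By minimality, each column $h$ of $\hat W-W^*A$ satisfies $\|h\|_1\le2\sqrt{Ks_w}\|h\|$. By feasibility and (6),
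$$
c\|h\|^2\le h'\mathrm E(zz')h\le2\lambda_2\|h\|_1+C_0a\|h\|_1^2 .
$$
As $s_wa\to0$, this gives $\|h\|_1=O_P(s_w\lambda_2)$. Finally, $\Delta=R(A-H)+UB-Z(\hat W-W^*A)$. By (6) and (3),
$$
\Delta'\boldsymbol\epsilon/\sqrt n=o_P(1)+O_P(s_w\lambda_2\sqrt{\log q})=o_P(1).\qquad\square
$$

### 6.3 Technical lemmas

**Lemma 1.** *Under Conditions 1 and 2, there is an orthogonal matrix $H$, determined by $F$ and $\hat F$, such that $\|\hat F-FH\|_n=O_P(\eta)$.*

*Proof.* For fixed unit vectors $v$ and $w$, independence of the rows of $U$ gives $\mathrm E\exp(t\,v'Uw)\le\exp(Ct^2/2)$. The two unit spheres have $1/4$-nets of sizes at most $9^n$ and $9^d$, and $\|U\|$ is at most twice the maximum of $v'Uw$ over these nets (Vershynin, 2018, Sections 4.2 and 4.4). A union bound gives $\|U\|=O_P(\sqrt{n+d})=O_P(\eta\sqrt{nd})$.

Let $P=\hat F\hat F'/n$. The norm $\|(I-P)X\|$ is the $(K+1)$th singular value of $X$. It is at most $\|U\|$, because $X-U$ has rank at most $K$. Hence $N=(I-P)F$ satisfies $\sqrt{cd}\,\|N\|\le\|N\Lambda'\|\le2\|U\|$, and so $\|N\|_n=O_P(\eta)$.

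With $\Psi=\hat F'F/n$, we have
$$
F=\hat F\Psi+N,\qquad \Psi'\Psi=F'F/n-N'N/n=I+O_P(\eta).
$$
Define $H$ by the polar decomposition $\Psi=H'(\Psi'\Psi)^{1/2}$. Then $\|\Psi-H'\|\le\|\Psi'\Psi-I\|=O_P(\eta)$. The claim follows from $FH-\hat F=\{\hat F(\Psi-H')+N\}H$. $\square$

**Lemma 2.** *Let $\lambda>0$, and let $G=ZW+V+D$ be an $n\times K$ matrix with $\|Z'V\|_\infty\le n\lambda/2$. Let $\hat W$ minimize $\|B\|_1$ subject to $\|Z'(G-ZB)\|_\infty\le n\lambda$. Then*
$$
\|G-Z\hat W-V\|_n^2\le K\left(4\|D\|_n^2+12\lambda\|W\|_1\right).
$$

*Proof.* Take one column $g=Zw+v+e$. Let $\tilde w$ minimize $\frac12\|g-Zb\|_n^2+\lambda\|b\|_1$ over $b$. Comparing the objective at $\tilde w$ and at $w$ gives
$$
\tfrac12\|e-Z(\tilde w-w)\|_n^2+\lambda\|\tilde w\|_1\le\tfrac12\|e\|_n^2+\lambda\|w\|_1+v'Z(\tilde w-w)/n .
$$
The last term is at most $\lambda(\|\tilde w\|_1+\|w\|_1)/2$, so $\lambda\|\tilde w\|_1\le\|e\|_n^2+3\lambda\|w\|_1$. The first-order condition for $\tilde w$ gives $\|Z'(g-Z\tilde w)\|_\infty\le n\lambda$. The matrix formed from these columns $\tilde w$ is therefore feasible, and
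$$
\lambda\|\hat W\|_1\le\|D\|_n^2+3\lambda\|W\|_1. \tag{9}
$$

Let $\hat w$ be the corresponding column of $\hat W$, and put $\delta=g-Z\hat w-v=e+Z(w-\hat w)$. Then $\|Z'\delta\|_\infty\le3n\lambda/2$, so
$$
\|\delta\|_n^2=\frac{\delta'e+\delta'Z(w-\hat w)}n\le\tfrac12\|\delta\|_n^2+\tfrac12\|D\|_n^2+\tfrac32\lambda(\|W\|_1+\|\hat W\|_1).
$$
Insert (9) and sum over the columns. $\square$

**Lemma 3.** *Under the conditions of Theorem 1 and $H_0$, $\|\hat\beta-\beta^*\|_1=O_P(s\lambda_1)$.*

*Proof.* Let $\Gamma$ be the covariance matrix of $(z',f')'$. Since $z$ and $r$ are uncorrelated, Conditions 6 and 7(a) and the bound (5) give
$$
\mathrm E(z'b+f'g)^2\ge c(\|b+W^*g\|^2+\|g\|^2)\gtrsim\|b\|^2+\|g\|^2 .
$$
Thus $\lambda_{\min}(\Gamma)\gtrsim1$. Put $Q=(Z,\hat FH')$. By (6), Lemma 1 and the Cauchy–Schwarz inequality,
$$
\|Q'Q/n-\Gamma\|_\infty+\|Q'\boldsymbol\epsilon/n\|_\infty=O_P(a+\eta)=O_P(\lambda_1).
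$$

Let $\theta$ stack $\hat\beta-\beta^*$ and $H\hat\gamma$. Let $S$ consist of the support of $\beta^*$ and the last $K$ coordinates, so $|S|\lesssim s$. Comparing (1) with its value at $(\beta^*,0)$ gives
$$
\tfrac12\|Q\theta\|_n^2\le\boldsymbol\epsilon'Q\theta/n+\lambda_1(\|\theta_S\|_1-\|\theta_{S^c}\|_1).
$$
On the event (6), the coordinates of $Q'\boldsymbol\epsilon/n$ outside $S$ are at most $\lambda_1/2$ in absolute value. Therefore
$$
\|Q\theta\|_n^2+\lambda_1\|\theta\|_1\le O_P(\lambda_1)\|\theta_S\|_1\le O_P(\lambda_1\sqrt s)\|\theta\|. \tag{10}
$$
It follows that
$$
\|\theta\|^2\lesssim\theta'\Gamma\theta\le\|Q\theta\|_n^2+O_P(\lambda_1)\|\theta\|_1^2\le O_P(\lambda_1\sqrt s)\|\theta\|+O_P(s\lambda_1)\|\theta\|^2 .
$$
Since $s\lambda_1\to0$, we get $\|\theta\|=O_P(\lambda_1\sqrt s)$. Then (10) gives $\|\theta\|_1=O_P(s\lambda_1)$. $\square$

### 6.4 Details of the examples

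In all three examples, $Z$ is Gaussian and independent of $(F,U)$, so $W^*=0$ and $J=1$. Also $s\le2$, $\kappa=1$ and $\lambda_1\asymp\lambda_2\asymp a$. Each $u_l$ is Gaussian with a diagonal covariance matrix whose diagonal entries lie in $[1,2]$, so the additional requirements in the original Condition 3 hold. The error $\epsilon$ is Gaussian or bounded, has unit variance, and is uncorrelated with all latent variables.

Because $d=n^2$, we have $\|U\|^2/d=O_P(1)$ and $\|F\|\,\|U\Lambda\|/d=O_P(1)$. Hence $\|XX'/d-FF'\|=O_P(1)$. The matrix $FF'$ has eigengap $\|F\|^2=n\{1+o_P(1)\}$, so the Davis–Kahan theorem gives
$$
\big\|\hat F-\varsigma\sqrt nF/\|F\|\big\|=O_P(n^{-1/2})
$$
for a random sign $\varsigma$.

With probability tending to one, Gaussian tail bounds give $\|Z'\hat F\|_\infty\le n\lambda_2$, so $\hat W=0$ and $\hat J=1$. Bernstein's inequality and $\hat F'Y/n=o_P(1)$ similarly give
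$$
\|Z'(I-P)Y\|_\infty\le\|Z'Y\|_\infty+\lambda_2|\hat F'Y|<n\lambda_1,
$$
so $\hat\beta=0$. Consequently,
$$
T_n=\varsigma\,n^{-1/2}\sum_if_iy_i+o_P(1).
$$

Examples 1 and 2 now follow from $\mathrm E(f^2y^2)=2$ and $\mathrm E(f^2y^2)=\tau$, respectively. In Example 3, $\varsigma=\operatorname{sign}(\sum_if_i)$ with probability tending to one. Hence $T_n\xrightarrow{D}\operatorname{sign}(N_0)N_1$, where $(N_0,N_1)$ is a standard normal pair with correlation $\rho=\mathrm E(f^2\epsilon)>0$. This limit has mean $\rho\sqrt{2/\pi}$.
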